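\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bC}{\mathbf C}
\newcommand{\tA}{\widetilde A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sy}{Sy}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Quivers and free algebras of symmetric semi-invariants}
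\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected quiver $\Gamma$ and a dimension vector $\alpha$ define a semi-direct product
$\gt{gl}(\alpha){\ltimes}\mathrm{Rep}(\Gamma,\alpha)$. We prove that its symmetric
semi-invariants form a polynomial ring for every $\alpha$ if and only if $\Gamma$ is a Dynkin
quiver or a cycle with at most two arrows in one of the two directions. We also prove
polynomiality for the Lie algebra of every associative algebra that is derived equivalent to an
acyclic quiver of this list. This extends Joseph's theorem on seaweed subalgebras of $\gt{gl}_n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gt q$ be the Lie algebra of a connected complex algebraic group $Q$. The
$Q$-semi-invariants in $\mathcal S(\gt q)=\C[\gt q^*]$ span a subalgebra $\Sy(\gt q)$. It is
isomorphic to the semi-centre of the enveloping algebra of $\gt q$, and it is the algebra of
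symmetric invariants of the ideal $\gt q_\Lambda\subset\gt q$ on which all its weights vanish,
see \cite{RV}. A basic problem is to decide when $\Sy(\gt q)$ is a polynomial ring.

For the seaweed subalgebras of $\gt{gl}_n$ the answer is positive, by a theorem of
A.\,Joseph~\cite{J}. For semi-direct products $\gt g{\ltimes}V$ with $\gt g$ simple,
O.\,Yakimova~\cite{Y} treated sums of copies of the defining module of $\gt{sl}_n$ and its dual,
and D.\,Panyushev and O.\,Yakimova~\cite{PY1,PY2} treated the other types. If $\gt g$ has several
simple factors, the known results concern special families, such as Takiff algebras \cite{RT},
$\mathbb Z_2$-contractions \cite{P2}, and modules with toral generic stabilisers \cite{PY3}.

The main source of modules over such $\gt g$ is the theory of quivers. Let $\Gamma$ be a connected
quiver, with loops and multiple arrows allowed. For a dimension vector $\alpha$, set
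$$
\gt{gl}(\alpha)=\bigoplus_i\gt{gl}_{\alpha_i},\qquad
V=\bigoplus_{i\to j}\Hom(\C^{\alpha_i},\C^{\alpha_j}),\qquad
\gt q(\Gamma,\alpha)=\gt{gl}(\alpha){\ltimes}V,
$$
where $V$ is an Abelian ideal. Write $\tA_{p,p'}$, with $p\ge p'\ge0$, for a cycle having $p$
arrows in one direction and $p'$ in the other. The subring $\C[V^*]^{\SL(\alpha)}$ of
$\Sy(\gt q(\Gamma,\alpha))$ is free for all $\alpha$ exactly when $\Gamma$ is a Dynkin quiver or a
cycle \cite{SK,SW}. We solve the same problem for the whole ring (Theorem~\ref{main}). The algebra
$\Sy(\gt q(\Gamma,\alpha))$ is free for all $\alpha$ if and only if
\begin{itemize}
\item $\Gamma$ is of type $A_n$, $D_n$, $E_6$, $E_7$, or $E_8$; or
\item $\Gamma$ is of type $\tA_{p,p'}$ with $p'\le2$.
\end{itemize}
In these cases $\gt q_\Lambda=\gt g{\ltimes}V$, with
$\gt{sl}(\alpha)\subset\gt g\subset\gt{gl}(\alpha)$, has a free algebra of symmetric invariants.
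Already the triangle $\tA_{2,1}$ settles a case left open by F.\,Fauquant-Millet~\cite{FM}, see
Example~\ref{ex-FM}.

The proof runs through a second class of Lie algebras. Let $B$ be a finite-dimensional
associative algebra, not necessarily basic, with the commutator bracket. We show that
\emph{$\Sy(B)$ is free whenever $B$ is derived equivalent to the path algebra of an acyclic quiver
from the above list} (Theorem~\ref{th-pos}). Seaweed subalgebras of $\gt{gl}_n$ are products of
hereditary algebras of type $A$, so Joseph's theorem for $\gt{gl}_n$ is a special case.

Our method is to pass repeatedly from a semi-direct product to a generic stabiliser. This idea
goes back to M.\,Ra\"\i s \cite{Ra}; it is applied to invariants in \cite{Y,PY1}, and an iterated
reduction computes the index of seaweed algebras in \cite{P1}. Each passage loses some divisors,
and polynomiality depends on them. We record these divisors as objects of a derived category and
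carry them through the reduction. At the end they become subsets of a finite set, and the
ring is free because these subsets are subtrees of one tree.

\section{Semi-invariants and stable divisors}

Set $\cK=\cK(\gt q)=\C(\gt q^*)^Q$. The order along a $Q$-stable prime divisor of $\gt q^*$
restricts to a valuation of $\cK$, possibly the trivial one. A valuation $v$ is \emph{monomial} in
algebraically independent elements $y_1,\dots,y_l$ if its value on a polynomial is the minimum of
its values on the monomials that occur. The next lemma is a variant of an argument of \cite{SK}.

\begin{lm}\label{crit}
Let $\cK$ be the field of fractions of
$R=\C[y_1^{\pm1},\dots,y_k^{\pm1},y_{k+1},\dots,y_l]$. Suppose that there are finitely many
$Q$-stable prime divisors $\{\delta_e=0\}$, called \emph{exceptional}, whose valuations $v_e$ are
monomial in $y$, and that the other $Q$-stable prime divisors correspond bijectively to the prime
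divisors of $\Spec R$, with the same valuations. Then $\Sy(\gt q)$ is freely generated by the
$\delta_e$ and the polynomials $H_j=y_j\prod_e\delta_e^{-v_e(y_j)}$ with $j>k$.
\end{lm}
\begin{proof}
Since $Q$ is connected, $\Sy(\gt q)$ is generated by irreducible semi-invariants. Apart from the
$\delta_e$, these are the functions $f\prod_e\delta_e^{-v_e(f)}$ with $f\in R$ irreducible. Units
of $R$ are proportional to Laurent monomials in $\delta$. Each monomial $y^a$ of $f$ satisfies
$v_e(y^a)\ge v_e(f)$, hence $y^a\prod_e\delta_e^{-v_e(f)}$ is proportional to a monomial in
$\delta$ and $H$.

A Laurent monomial in $\delta$ of weight zero is a unit of $R$. Take the monomials in $\delta,H$
of a given weight and divide them by one Laurent monomial in $\delta$ of that weight. Up to
scalars, we get distinct monomials of $R$. This proves the algebraic independence.
\end{proof}

Valuations will be computed on arcs. Set $O=\C[[s]]$ and $K=\C((s))$; a subscript $O$ or $K$
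denotes extension of scalars. An \emph{arc} is a point of $\gt q^*_K$. On a generic member of an
irreducible Zariski dense family of arcs, a non-zero $\varphi\in\cK$ takes the value
$\varphi^\bullet s^{v(\varphi)}+\dots$. Here $v$ is a valuation and the leading coefficient
$\varphi^\bullet$ is a function of the parameters. We say that $y_1,\dots,y_l$ are \emph{adapted}
to the family if $y_1^\bullet,\dots,y_l^\bullet$ are algebraically independent. In that case $v$ is
monomial in $y$.

A divisor $D$ gives the family $\gamma_0+s\gamma_1$ with $\gamma_0\in D$, $\gamma_1\in\gt q^*$. An
$O$-lattice $L\subset\gt q_K$ gives the family formed by the elements of the dual lattice $L^*$.
Here an arc is generic if its class in $L^*/sL^*$ is generic, and $\varphi^\bullet$ depends only
on this class. Neither the valuation nor adaptedness changes if we conjugate by $Q(K)$ or change
the uniformiser $s$.

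Now let $\gt q=\gt g{\ltimes}W^*$, where $W$ is a module over a connected group $G$, which need not
be reductive. Then $\gt q^*=\gt g^*{\times}W$, and $\exp(W^*)$ acts on $\gt g^*{\times}\{x\}$ by all
translations along the annihilator of $\gt g_x$, see \cite[Section~2]{Y}. Therefore the value of
$\varphi\in\cK$ at $(\xi,x)$ depends only on $x$ and $\xi|_{\gt g_x}$. The same holds for arcs.

\begin{lm}\label{open}
Suppose that $Gx$ is open in $W$ and $G_x$ is connected. Then $\cK(\gt q)=\cK(\gt g_x)$. The
$Q$-stable prime divisors of $\gt q^*$ that do not dominate $W$ are the $\gt g^*{\times}D$, where
$D\subset W{\setminus}Gx$ is a prime divisor of $W$. The others correspond bijectively to the
$G_x$-stable prime divisors of $\gt g_x^*$, with the same valuations.
\end{lm}
\begin{proof}
We have $\gt g^*{\times}Gx=G\times_{G_x}\gt g^*$, and the quotient of the fibre by the translations
is $\gt g_x^*$.
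\end{proof}

The lemma and its proof are unaffected if $\gt q^*$ and $\gt g_x^*$ are multiplied by one more
variety.

\section{Rigid complexes and their degenerations}

Let $\Delta$ be a Dynkin quiver or a quiver $\tA_{p,p'}$ with $p'\ge1$. Let $\cD$ be the bounded
derived category of its representations, and set $\Hom^k(X,Y)=\Hom(X,Y[k])$. We call $X$
\emph{rigid} if $\Hom^k(X,X)=0$ for $k\ne0$, and \emph{narrow} if $\Hom^k(X,X)=0$ for $k\ne0,1$.
A \emph{summand} means an indecomposable direct summand. By \cite{Ri}, every algebra derived
equivalent to $\C\Delta$ has the form $\End T$ with $T$ rigid. We use the following standard facts
about a rigid $T$, see \cite{H,GL}.
\begin{itemize}
\item[(R1)] The summands of $T$ have only scalar endomorphisms. Their isomorphism classes are
linearly independent in $K_0(\cD)$ and can be ordered so that all non-zero maps go forward.
\item[(R2)] The thick subcategory $\langle T\rangle$ is admissible and is equivalent to the
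derived category of $\End T$. Each block of $\End T$ is derived equivalent to a Dynkin quiver or,
if $\Delta=\tA_{p,p'}$, to a quiver $\tA_{p_1,p_2}$ with $p_2\le p'$.
\item[(R3)] For summands $Z\not\cong Z'$, we have $\dim\Hom(Z,Z')\le1$, with no exception if
$\Delta$ is Dynkin and with at most one exceptional pair otherwise.
\end{itemize}
The last statement follows by evaluating the Euler form on $[Z]-[Z']$.

If $R^0{\oplus}R^1$ is rigid, then $d\in\Hom(R^0,R^1)$ defines a complex $Y_d\in\cD$ in degrees
$0,1$. Isomorphism classes of these complexes are the orbits of $\Aut R^0{\times}\Aut R^1$, and the
normal space to the orbit of $d$ is $\Hom^1(Y_d,Y_d)$.

The following reflection is known, cf. \cite{L}.

\begin{lm}\label{refl}
Let $\Lambda_0{\oplus}\Lambda_1$ be rigid and $\Hom(\Lambda_1,\Lambda_0)=0$. Then there is a rigid
object $\Lambda_0'{\oplus}\Lambda_1'\in\cD$ such that $\End\Lambda_i'=\End\Lambda_i$,
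$\Hom(\Lambda_0',\Lambda_1')=0$, and $\Hom(\Lambda_1',\Lambda_0')=\Hom(\Lambda_0,\Lambda_1)^*$ as
bimodules.
\end{lm}
\begin{proof}
Take the triangle $\Lambda_1'\to M\to\Lambda_1$ with $M\in\langle\Lambda_0\rangle$ and
$\Hom^*(\Lambda_0,\Lambda_1')=0$. Since mutation is an equivalence,
$\Hom^*(\Lambda_1',\Lambda_1')=\Hom^*(\Lambda_1,\Lambda_1)$. Let $\Lambda_0'$ be the image of
$\Lambda_0$ under the Serre functor of $\langle\Lambda_0\rangle$. Then
$\Hom^k(\Lambda_1',\Lambda_0')=\Hom^k(M,\Lambda_0')=\Hom^{-k}(\Lambda_0,\Lambda_1)^*$.
\end{proof}

\subsection{Walls}
A narrow object $X$ with $\dim\Hom^1(X,X)=1$ is unobstructed. It has a deformation $\bX$ over $O$
that is non-trivial modulo $s^2$. This deformation is miniversal, hence unique up to isomorphism
and a change of $s$. For any deformation $\bX$, let $L(\bX)$ be the image of $\End\bX$ in
$\End\bX_K$.

A \emph{wall} of a rigid object $T$ is a narrow object $X=E{\oplus}F{\oplus}T^-$, with $E,F$
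indecomposable, such that $\Hom^1(X,X)=\Hom^1(F,E)=\C$ and $T\cong T^+{\oplus}T^-$, where
\begin{equation}\label{tri}
E\to T^+\to F\to E[1]
\end{equation}
is the non-split triangle. (For boundary divisors in spaces of modules, compare \cite{Sch}.) Here
$\bX_K\cong T_K$, so $L(\bX)$ is a lattice in $(\End T)_K$ and defines a valuation of
$\cK(\End T)$. Finitely many walls $X_e$ of $T$ are \emph{compatible} if $\bigoplus X_e$ is narrow.
We write $L_e=L(\bX_e)$ and denote by $u_e\colon E_e\to T$ and $w_e\colon T\to F_e$ the maps
coming from \eqref{tri}.

\begin{lm}\label{walls}
For compatible walls, the following statements hold.
\begin{itemize}
\item[({\sf i})] The objects $T\oplus\bigoplus E_e$ and $T\oplus\bigoplus F_e$ are rigid, and
$\Hom^k(E_e,F_{e'})=0$ for $k\ne0$. Neither $E_e$ nor $F_e$ is a summand of $T$.
\item[({\sf ii})] $\Hom(E_e,T)=(\End T)u_e$ and $\Hom(T,F_e)=w_e\End T$.
\item[({\sf iii})] Composition with $u_e$ is injective on $\Hom(T{\oplus}E_{e'},E_e)$. Composition
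with $w_e$ is injective on $\Hom(F_e,T{\oplus}F_{e'})$ and maps $\Hom(E_{e'},T)$ onto
$\Hom(E_{e'},F_e)$.
\end{itemize}
\end{lm}
\begin{proof}
Apply $\Hom$ into and out of $E_e$ and $F_e$ to \eqref{tri}. The connecting maps onto
$\Hom^1(F_e,E_e)$ are surjective, so all $\Hom^k$ with $k\ne0$ between $T$ and $E_e{\oplus}F_e$
vanish, in both directions. Since $\Hom^1(F_e,E_e)\ne0$, neither object is a summand of $T$. The
space $\Hom^1(E_e,E_{e'}{\oplus}F_{e'})$ lies between $\Hom^1(T_e^+,E_{e'}{\oplus}F_{e'})=0$ and
$\Hom^2(F_e,E_{e'}{\oplus}F_{e'})=0$. Dually, $\Hom^1(F_e,F_{e'})=0$. Together with narrowness this
gives ({\sf i}). The other statements follow from ({\sf i}) and the same long exact sequences.
\end{proof}

By ({\sf ii}), the maps $u_e$ and $w_e$ have open $\Aut T$-orbits. The deformation $\bX_e$ is
represented by each of the complexes
\begin{equation}\label{def}
E_e\xrightarrow{(u_e,s)}T{\oplus}E_e\ \text{ in degrees $-1,0$},\qquad
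T{\oplus}F_e\xrightarrow{(w_e,s)}F_e\ \text{ in degrees $0,1$}.
\end{equation}
Indeed, both give $X_e$ at $s=0$, and the orbit of this fibre lies in the hyperplane where the
scalar entry vanishes.

Set $B=\End T$ and suppose that $\Hom(T,E_e)=0$. The first complex shows that
$L_e=\{b\in B_O\mid b(0)u_e\in\C u_e\}$. Hence, up to conjugation, generic arcs of $L_e^*$ are
\begin{equation}\label{arcs}
\gamma+s^{-1}\mu(u,\zeta),\qquad\text{where }\ \mu(u,\zeta)(b)=\langle\zeta,bu\rangle
\ \text{ and }\ \langle\zeta,u\rangle=0.
\end{equation}
Here $\gamma\in B^*$, $u\in N:=\Hom(E_e,T)$, and $\zeta\in N^*$ are generic subject to the last
condition. If $\dim N\ge2$, then the quadric $\langle\zeta,u\rangle=0$ is irreducible. If
$\dim N=1$, then $\mu$ vanishes on it.

\subsection{The case of a semisimple algebra}
Suppose that $T=\bigoplus_{i=1}^rS_i^{n_i}$ and $B=\bigoplus\gt{gl}_{n_i}$. A non-zero map
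$S_i\to E_e$ would give a non-zero composition $S_i\to E_e\to S_i$ by
Lemma~\ref{walls}({\sf iii}), against (R1). Thus $\Hom(T,E_e)=0$. Set
$C_e=\{i\mid\Hom(E_e,S_i)\ne0\}$.

\begin{lm}\label{tree}
If $\Delta$ is Dynkin or $p'\le2$, then there is a tree on $\{1,\dots,r\}$ in which each $C_e$ is
connected.
\end{lm}
\begin{proof}
We show that the system $\{C_e\}$ is totally balanced. This means that for $k\ge3$ one cannot find
$E_1,\dots,E_k$ and $S_1,\dots,S_k$ such that $\Hom(E_j,S_i)\ne0$ exactly for $i\equiv j,j{+}1$
modulo $k$. A totally balanced system has a point $i$ such that the sets containing $i$ form a
chain \cite{BK}. Remove $i$, construct a tree by induction, and join $i$ to another point of the
smallest set $C_e\supsetneq\{i\}$, or to any point if there is no such set. This gives the required
tree.

Assume that a configuration as above exists. Let $A$ be the endomorphism algebra of the sum of
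its $2k$ objects. This algebra is connected, and (R2) leaves two cases.

\emph{Suppose that $A$ is of Dynkin type.} If $E_i,E_j$ are not consecutive, then
$\Hom(E_i,E_j)=0$, since otherwise the Euler form would vanish on the class
$2E_i-2E_j-S_i-S_{i+1}+S_j+S_{j+1}$. By the derived invariance of Hochschild cohomology, all
derivations of $A$ are inner. So if we assign weights to the non-zero $\Hom$-spaces, additively
with respect to non-zero compositions, then the alternating sum of the weights along the cycle
$S_1,E_1,S_2,\dots,E_k$ must be zero.

If no composition through three distinct $E_j$ is non-zero, give the weight $1$ to
$\Hom(E_1,S_1)$ and $\Hom(E_1,E_k)$, the weight $-1$ to $\Hom(E_k,E_1)$, and $0$ to the rest. This
violates the condition. Otherwise $k=3$ and, say, $E_1\to E_2\to E_3$ is non-zero. Since
$\Hom(E_2,S_1)=0$, the composition $E_1\to E_3\to S_1$ vanishes. Then we may give the weight $1$ to
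$\Hom(E_1,S_1)$ alone, which is again a contradiction.

\emph{Suppose that $A$ is of type $\tA_{p_1,p_2}$.} By \cite{AS,H}, $A$ is gentle, its quiver has one
cycle, and this cycle carries equally many relations of each direction. In a gentle algebra, a
vertex lies on at most two maximal non-zero paths. For $E_j$, these paths end at the sinks $S_j$ and
$S_{j+1}$. So the maximal paths ending at $S_j$ have one of the forms
$$
E_{j-1}\to E_j\to S_j,\qquad E_j\to E_{j-1}\to S_j,\qquad E_{j-1}\to S_j\leftarrow E_j .
$$
Let them occur $a$, $b$, and $c$ times. Any two composable arrows of the cycle have zero product.
The condition on relations therefore reads $a+c=b+c$.

Let $\mathsf C$ be the Cartan matrix of $A$. Eliminate the rows and columns of the $S_j$ from the
Coxeter polynomial $\det(\mathsf C+t\mathsf C^{\top})$. What remains is the determinant of a cyclic
tridiagonal $k{\times}k$-matrix with diagonal entries $1+t^2$. Its pairs of opposite entries are
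$(1,t^2)$, $(t^2,1)$, and $(-t,-t)$ in the three cases. This determinant equals
$$
1+t^{2k}-(-1)^{k}(-t)^c(t^{2a}+t^{2b})=(t^k-1)^2 .
$$
The Coxeter polynomial of $\tA_{p_1,p_2}$ is $(t^{p_1}-1)(t^{p_2}-1)$. Hence $p'\ge p_2=k\ge3$, a
contradiction.
\end{proof}

Identify $B^*$ with $B$. Let $\sigma_k$ be the sum of the principal $k{\times}k$-minors, and
$\sigma_{i,k}$ this function on $\gt{gl}_{n_i}$. For each edge $\varepsilon$ of the tree, choose one
of its two sides and let $\tau_\varepsilon$ be the sum of the traces $\sigma_{i,1}$ over this side.
Set $\tau=\sum_i\sigma_{i,1}$.

\begin{prop}\label{ss}
The functions $\tau$, $\tau_\varepsilon$, and $\sigma_{i,k}$ with $k\ge2$ freely generate
$\C[B^*]^B$. They are adapted to each $L_e$.
\end{prop}
\begin{proof}
The first claim is clear. Set $m_i=\dim\Hom(E_e,S_i)$. The arcs \eqref{arcs} have components
$\gamma_i+s^{-1}u_i\zeta_i$, where $u_i$ is an $n_i{\times}m_i$-matrix, of rank $m_i$ by
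Lemma~\ref{walls}({\sf ii}). The $m_i{\times}m_i$-matrices $\theta_i=\zeta_iu_i$ are subject only to
the condition $\sum\tr\theta_i=0$.

For the $|C_e|-1$ edges inside $C_e$, the function $\tau_\varepsilon$ has a simple pole, and the
leading coefficients are independent linear forms in the $\tr\theta_i$. The set $C_e$ lies on one side
of every other edge. So the remaining $\tau_\varepsilon$ and $\tau$ have order zero, and their values
are independent linear forms in the $\tr\gamma_i$.

Suppose that $\sum m_i\ge2$. Then generic $\theta_i$ are invertible. Let $\bar\gamma_i$ be the
compression of $\gamma_i$ to $\ker\zeta_i$ along the image of $u_i$. We have
$$
\sigma_{i,k}^\bullet=\sigma_k(\theta_i)\ \text{ for }2\le k\le m_i,\qquad
\sigma_{i,k}^\bullet=\det\theta_i\cdot\sigma_{k-m_i}(\bar\gamma_i)\ \text{ for }k>m_i .
$$
The leading coefficients that depend only on $\theta$ are independent. For fixed $u,\zeta$, the
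others are independent functions of $\gamma$.

Suppose that $\sum m_i=1$ and $C_e=\{i\}$. For generic $\gamma_i$, the vector $u_i$ is cyclic, and
$\zeta_i\mapsto(d_{\gamma_i}\sigma_k(u_i\zeta_i))_{1\le k\le n_i}$ is a linear isomorphism. Its first
coordinate is $\zeta_iu_i$. Hence for fixed generic $\gamma$ the residues of the $\sigma_{i,k}$ with
$k\ge2$ are arbitrary, and the claim follows.
\end{proof}

\section{Reduction to generic stabilisers}

By a \emph{linear family} we mean a $G$-module $W$ of one of two kinds:
\begin{itemize}
\item the space of representations of $\Delta$ of dimension $\alpha$, with $G=\GL(\alpha)$;
\item $\Hom(R^0,R^1)$ with $G=\Aut R^0{\times}\Aut R^1$, where $R^0{\oplus}R^1$ is rigid and
$\Hom(R^1,R^0)=0$.
\end{itemize}
A point $x\in W$ defines an object $Y_x\in\cD$, which we call a \emph{member} of $W$. Direct sums of
members are narrow, $\gt g_x=\End Y_x$, and $G_x$ is connected.

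Let $D\subset W$ be a stable prime divisor. A generic line $x=x_0+sx_1$ with $x_0\in D$ gives a
deformation $\bY$ of $Y_{x_0}$, and $L(\bY)=\gt g_O\cap\gt g_x$. For any lattice $M\subset\gt g_K$, the
restriction $M^*\to(M\cap\gt g_x)^*$ is surjective. So the valuation of
$\cK(\gt g{\ltimes}W^*)$ given by $\gt g^*{\times}D$ is computed on arcs of the following form:
\begin{equation}\label{test}
(\xi,x),\quad\text{where }Y_x\cong\bY_K\text{ and }\xi|_{\gt g_x}\text{ is generic in }L(\bY)^*.
\end{equation}
The next proposition brings the valuations of walls to the same form.

\begin{prop}\label{step}
Let $X_e$ be compatible walls of $T$, and suppose that $B=\End T$ is not semisimple. Then
$B=\gt g{\ltimes}W^*$ for a linear family $W\ne0$. For each $e$, there is a space of two-term complexes
$W_e$ with a stable hyperplane $D_e$, and a generic $Y_e\in D_e$ has a deformation $\bY_e$ along a
transversal line, such that
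\begin{itemize}
\item[({\sf i})] up to conjugation, generic arcs of $L_e^*$ have the form \eqref{test} with
$\bY=\bY_e$, where $x$ lies outside any given proper closed subset of $W$;
\item[({\sf ii})] the direct sum of all $Y_e$ and of any members of $W$ is narrow, and no $Y_e$ is
isomorphic to a member of $W$.
\end{itemize}
\end{prop}
\begin{proof}
Order the summands of $T\oplus\bigoplus E_e$ as in (R1). Call a summand of $T$ \emph{isolated} if it
has no maps to or from the summands of $T$ not isomorphic to it. By
Lemma~\ref{walls}({\sf iii}), an isolated summand has no maps to any $E_e$, so we may put the isolated
summands last. Let $P$ be the first summand of $T$, and write $T=P^n{\oplus}T_1$, where $P$ does not
occur in $T_1$. Then $I=\Hom(P^n,T_1)\ne0$ and $B=\gt g{\ltimes}I$ with
$\gt g=\End P^n\oplus\End T_1$. Set $W=I^*$.

Say that $e$ is \emph{early} if $E_e$ precedes $P$, and \emph{late} otherwise. Set $Z_e=E_e$ for early
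$e$ and $Z_e=F_e$ for late $e$, and
$$
\Lambda_0=P^n\oplus\bigoplus_{\rm early}Z_e,\qquad\Lambda_1=T_1\oplus\bigoplus_{\rm late}Z_e .
$$
If $e$ is late, then $\Hom(E_e,P)=0$. Hence $P$ does not occur in $T_e^+$, for otherwise it would be a
summand of $F_e$. By \eqref{tri}, $\Hom^*(F_e,\Lambda_0)=0$. Now Lemma~\ref{walls}({\sf i}) shows that
Lemma~\ref{refl} applies. We keep the same letters for the reflected objects and write $\Hom'$ for the
maps between them. After the reflection, $P$ has no maps to any other summand.

We obtain a linear family $W=\Hom'(T_1,P^n)$. Set
$$
W_e=\Hom'(T_1{\oplus}Z_e,\,P^n{\oplus}Z_e)=\left\{\begin{pmatrix}x&u_0\\ w&c\end{pmatrix}\right\},
\qquad D_e=\{c=0\}.
$$
Let $\bY_e$ be given by $c=s$ and generic constant $x,u_0,w$. Over $K$ it is isomorphic to
$Y_{x_s}$, where $x_s=x-s^{-1}u_0w$. To prove ({\sf i}), it suffices to find a lattice
$M\subset\gt g_K$ such that $M\cap\gt g_{x_s}=L(\bY_e)$ and generic arcs of $L_e^*$ are conjugate to
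the arcs $(\xi,x_s)$ with $\xi\in M^*$ generic.

\emph{Let $e$ be late.} By \eqref{def}, $\bX_e=P^n_O\oplus\bC$, where $\bC$ is the complex
$(w,s)\colon T_1{\oplus}F_e\to F_e$ with $w$ generic. Hence $L_e=M\oplus\Hom(P^n_O,\bC)$, where
$M=(\End P^n)_O\oplus L(\bC)$. The second summand of $L_e$ is the kernel of
$$
(w,s)\colon\Hom(P^n,T_1{\oplus}F_e)_O\to\Hom(P^n,F_e)_O ,
$$
and this map is surjective by Lemma~\ref{walls}({\sf ii}). The dual lattice is therefore the
cokernel of the transposed map, which is $\Hom'(\bC,P^n_O)$. Its elements are the classes of pairs
$(x,u_0)$, and over $K$ such a class equals $x_s$.

An endomorphism of $\bY_e$ preserves the subcomplex $P^n_O[-1]$, with quotient $\bC$. A pair of
endomorphisms of $P^n_O$ and $\bC$ arises in this way if and only if it commutes with the class of
$(x,u_0)$. Since $\Hom'(\bC,P^n_O)$ has no torsion, this can be tested over $K$. Thus
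$L(\bY_e)=M\cap\gt g_{x_s}$.

\emph{Let $e$ be early.} Then $\Hom(T,E_e)=0$ and \eqref{arcs} applies. Write $u=(u_0,u_1)$ and
$\zeta=(\zeta_0,-w)$ according to $T=P^n{\oplus}T_1$. The $W$-component of $\mu(u,\zeta)$ is $-u_0w$.
Fix generic $u_0,w$ and let $(u_1,\zeta_0)$ run through the hyperplane $\langle\zeta,u\rangle=0$. Then
the $\gt g^*$-components of $\mu(u,\zeta)$ fill the annihilator of
$$
\gt m=\{(b_0,b_1)\in\gt g\mid(b_0u_0,wb_1)\in\C\,(u_0,w)\}.
$$
By the remarks after \eqref{arcs}, generic arcs of $L_e^*$ are conjugate to $(\xi,x_s)$ with $\xi$
generic in $M^*$, where $M=\gt m+s\gt g_O$.

A chain endomorphism of $\bY_e$ consists of $(b_0,b_1)\in\gt g_O$, a scalar $a\in O$ acting on both
copies of $E_e$, and maps $\beta_1\colon T_1\to E_e$ and $\beta_0\colon E_e\to P^n$ over $O$, such that
$$
wb_1+s\beta_1=aw,\qquad b_0u_0+s\beta_0=au_0,\qquad xb_1+u_0\beta_1=b_0x+\beta_0w .
$$
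The first two equations are solvable exactly when $(b_0,b_1)\in M$. They turn the third into
$x_sb_1=b_0x_s$. This proves ({\sf i}).

The complex $Y_e$ is minimal and contains $Z_e$, so it is not a member of $W$. Now regard members of
$W$ as complexes of the same shape with $Z=0$. All our complexes have two terms, so only
$\Hom^{-1}(Y_e,Y_{e'})$ has to be considered. An element of this space vanishes on $P^n$. It is
therefore a map $\psi\in\Hom'(Z_e,T_1{\oplus}Z_{e'})$ that satisfies $\psi w=0$ and is killed by the
differential of $Y_{e'}$.

If $e$ is late, then $\psi w=0$ forces $\psi=0$ by Lemma~\ref{walls}({\sf iii}). For a target in
$\Lambda_1$, use the injectivity stated there. For the target $E_{e'}$, use the transpose of the
surjection.

If $e$ is early, then $\psi=0$ unless $e'$ is early. In that case $\psi\in\Hom(E_e,E_{e'})$ and
$u_0'\psi=0$, where $u_0'$ is the corresponding entry of $Y_{e'}$. Since $u_0'$ generates
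$\Hom(E_{e'},P^n)$ over $\End P^n$, we get $\Hom(E_{e'},P^n)\psi=0$. The equality $\psi w=0$ says that
$w\in\Hom(E_e,T_1)^*$ vanishes on the $\End T_1$-submodule $\Hom(E_{e'},T_1)\psi$. Only finitely many
submodules arise in this way. This is clear if $\dim\Hom(E_e,E_{e'})\le1$, and otherwise the module
$\Hom(E_e,T_1)$ has no repeated composition factors by (R3). As $w$ is generic, the submodule is zero.
Hence $u_{e'}\psi=0$, and $\psi=0$ by Lemma~\ref{walls}({\sf iii}).
\end{proof}

The stable prime divisors of $W$ and the hyperplanes $D_e$ will be called \emph{test divisors}. Each
of them has a generic object $Y$, a transversal deformation $\bY$, and a valuation computed by
\eqref{test}.

\section{Lie algebras related to quivers}

Let $\gt q$ be either $\End T$ with $T\in\cD$ rigid, or $\gt q(\Delta^{\rm op},\alpha)$. In the first
case we start the reduction with no walls. In the second case $\gt q=\gt g{\ltimes}W^*$ is already
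attached to a linear family, and there are no hyperplanes $D_e$.

\begin{thm}\label{th-pos}
If $\Delta$ is a Dynkin quiver or $\Delta=\tA_{p,p'}$ with $1\le p'\le2$, then $\Sy(\gt q)$ is a
polynomial ring.
\end{thm}

The proof occupies the next two subsections.

\subsection{The Dynkin case}\label{s-dyn}
There are finitely many indecomposable objects up to shift, and they are rigid. Hence $W$ and $W_e$
consist of finitely many orbits. A generic member $T'$ of $W$ is rigid. The generic object $Y$ of a
test divisor has $\dim\Hom^1(Y,Y)=1$, and $\bY$ is its miniversal deformation. The generic fibre of
$\bY$ is $T'_K$, so $Y$ is a wall of $T'$. These walls are compatible by
Proposition~\ref{step}({\sf ii}).

By Lemma~\ref{open}, we may replace $B$ with $\End T'$ without changing $\cK$. By \eqref{test}, the
valuations of the old walls and of the lost divisors become the valuations of the new walls. By
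Proposition~\ref{step}({\sf i}), a system adapted to $L(\bY_e)$ is also adapted to $L_e$.

Since $\dim\End T'<\dim B$, after finitely many steps we reach a semisimple algebra. Its stable prime
divisors correspond to the irreducible polynomials in the generators of Proposition~\ref{ss}. All lost
divisors have valuations that are monomial in these generators. Lemma~\ref{crit} finishes the proof
in this case.

\begin{rmk}\label{iso}
The same argument applies if we start with compatible walls $X_e$ of $T$, and the resulting
generators of $\cK$ are adapted to all $L_e$. Suppose that $T=S{\oplus}T_0$, where $S$ is an isolated
summand of multiplicity one. Then $S$ stays isolated throughout, and the reduction only affects
$\End T_0$. For each edge of the tree, choose the side not containing $S$. The generators are then
$\tau=1_T$ and a system $y^0$ that satisfies the assumptions of Lemma~\ref{crit} for $\End T_0$. The
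function $1_{T_0}$ is a linear combination of the $y^0$. Being a sum of traces, it has order at least
$-1$ on each $L_e^*$.
\end{rmk}

\subsection{The case $\tA_{p,p'}$ with $1\le p'\le2$}
Identify $\cD$ with the derived category of the weighted projective line with coordinate $z$ and
weights $p,p'$ at $0,\infty$, see \cite{GL}. Up to shift, an indecomposable object is a line bundle
or a uniserial torsion sheaf. Torsion sheaves away from $\infty$ are representations of the oriented
$p$-cycle, with $z$ acting as the product of the arrows. Let $\C_x$ be the simple sheaf at
$x\in\C^\times$. An indecomposable sheaf at $0$ with a one-dimensional space of self-extensions has
length $p+\ell$, where $0\le\ell<p$. The generic fibre of its miniversal deformation is the sum of
$\C_s$ and a sheaf of length $\ell$ at $0$. The situation at $\infty$ is similar.

Let $Y$ be generic in $W$ (then set $\epsilon=0$) or in a test divisor (then set $\epsilon=1$). Let $k$
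be the number of points of $\C^\times$ that support torsion summands of $Y$. These points are the only
continuous parameters of $Y$, so
\begin{equation}\label{count}
\dim\Hom^1(Y,Y)\le k+\epsilon,
\end{equation}
and in case of equality the points are generic. Since $Y$ is narrow, all summands at one point of
$\C^\times$ have the same shift. Each point contributes at least $1$ to the left side of
\eqref{count}, with equality only for a single simple sheaf. Each pair consisting of such a point and
a line bundle summand contributes at least $1$ more. Indeed, by Serre duality there are non-zero
morphisms between them in degrees $j$ and $1-j$, and $j\in\{0,1\}$.

\smallskip\noindent
\emph{1. Suppose that a generic member $T'$ of $W$ is rigid.} Consider a test divisor. If $k=0$, then
$\dim\Hom^1(Y,Y)=1$. This space is not a self-extension space of a summand, because $\bY_K$ is rigid.
So $Y$ is a wall of $T'$.

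If $k\ge1$, then $Y$ has a line bundle summand, since otherwise its part over $\C^\times$ would
persist in $\bY_K$. By \eqref{count}, $Y=\C_x[j]\oplus\cL[i]\oplus T''$, where $T''$ is supported at
$0,\infty$. The only deformations of $Y$ move $x$ and form an extension of the first two summands. So
$\bY=\bC\oplus T''_O$, where $\bC_K\cong\cL'[i]_K$ and $\cL'=\cL(\pm x)$. Both $\bC$ and $\cL'[i]_O$
are connected with $\cL[i]_O$ by maps whose cones are supported over $\C^\times$, and these maps
agree over $K$. They identify the morphisms to and from $T''_O$. Hence $L(\bY)=(\End T')_O$, and the
valuation is trivial.

Trivial valuations are monomial in any system. We set them aside and continue as in
Section~\ref{s-dyn}. If the process reaches a semisimple algebra, the proof is complete. Otherwise it
reaches the following situation.

\smallskip\noindent
\emph{2. Suppose that a generic member of $W$ is not rigid.} By \eqref{count}, it has the form
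$\bigoplus_{i=1}^m\C_{x_i}[j_i]\oplus T_0\oplus T_\infty$ with $m\ge1$, where $T_0$ and $T_\infty$ are
rigid and supported at $0$ and $\infty$.

Membership of an object $Y$ in $W$ is determined by the numbers $\dim\Hom^j(Y,Z)$ for some rigid
objects $Z$. For a family of modules, take the injective modules. For $\Hom(R^0,R^1)$, take the simple
$\End(R^0{\oplus}R^1)$-modules and exceptional generators of $\langle R^0{\oplus}R^1\rangle^\perp$. For
a torsion sheaf on $\C^\times$, these numbers depend only on its length. Letting points collide and
using narrowness, we see that all $j_i$ are equal, say to $0$.

We also see that $W$ contains the objects $\C[z]/(\pi)\oplus T_0\oplus T_\infty$ for all $\pi$ in the
variety $\Sigma$ of monic polynomials of degree $m$ with $\pi(0)\ne0$. This family is miniversal at
each point. So these objects form an open subset $W^\circ\subset W$, and there is a smooth surjection
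$W^\circ\to\Sigma$ whose fibres are the orbits. Let $\mathcal E\to\Sigma$ be the vector bundle with
fibres $(\C[z]/(\pi))^*$. Invariant functions and stable divisors of $\gt g^*{\times}W^\circ$ are the
same as those of
\begin{equation}\label{prod}
\mathcal E\times(\End T_0)^*\times(\End T_\infty)^*\qquad\text{under }\Aut T_0\times\Aut T_\infty .
\end{equation}

Consider the finitely many remaining test divisors, namely the $D_e$ and those in
$W{\setminus}W^\circ$. Their generic objects $Y$ have rank zero. If $Y$ had a line bundle summand, it
would have two, so $k=0$ and $\dim\Hom^1(Y,Y)=1$. Then $\bY_K$ would either be rigid or keep the line
bundles, which is false. Thus $Y=Y^\times{\oplus}Y_0{\oplus}Y_\infty$ according to the supports, and
$Y^\times$ is a sheaf. If $Y_0$ and $Y_\infty$ were rigid, then $Y^\times$ would be a cyclic
$\C[z]$-module by \eqref{count}, and $Y$ would be a member of $W^\circ$. This is excluded by the choice
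of the divisors and by Proposition~\ref{step}({\sf ii}).

Hence $Y^\times$ consists of $k$ generic points and, up to exchanging $0$ and $\infty$, we have
$Y_\infty=T_\infty$ and $\dim\Hom^1(Y_0,Y_0)=1$. There are two possibilities:
\begin{itemize}
\item[(a)] $Y_0$ is a wall of $T_0$, and $k=m$;
\item[(b)] $Y_0$ is the sum of a non-rigid sheaf and some summands of $T_0$, its miniversal
deformation $\bY_0$ has generic fibre $\C_s{\oplus}(T_0)_K$, and $k=m-1$.
\end{itemize}

\smallskip\noindent
\emph{3. Passage to type $A$.} By Lemma~\ref{walls}, the sum of $T_0$ and the objects $E$ of all walls
(a) at $0$ is rigid. It generates an admissible subcategory of objects of rank zero, whose left
orthogonal must contain a line bundle. Hence all objects of this subcategory are acyclic at some
vertex $o$ of the $p$-cycle. Set $Y^+=\C_1{\oplus}Y_0$ in case (a) and $Y^+=Y_0$ in case (b). The
cohomology of $Y^+$ at $o$ is $\C$, in degree $0$.

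Cut the cycle at $o$, doubling this vertex. This gives an exact functor $U$ to representations of a
quiver $A_{p+1}$. Comparing the standard resolutions, we get a triangle
$$
\mathrm{RHom}(X,X')\to\mathrm{RHom}(UX,UX')\to\mathrm{RHom}_{\C}(X_o,X'_o).
$$
The module $S=U\C_x$ does not depend on $x\ne0$. The triangle shows that $S{\oplus}UT_0$ is rigid with
endomorphism algebra $\C\oplus\End T_0$, and that the sum of all $UY^+$ is narrow. In case (a), it
shows that $UY^+$ is a wall of $S{\oplus}UT_0$ with the lattice $O\oplus L(\bY_0)$.

In case (b), the map $\Hom^1(Y_0,Y_0)\to\Hom^1(UY_0,UY_0)$ is surjective. The object $UY_0$ differs
from its deformation $S{\oplus}UT_0$, because the longest path acts by zero on its cohomology. So the
map is bijective, and $UY_0$ is a wall with miniversal deformation $U\bY_0$. In the exact sequence
$\End\bY_0\to\End U\bY_0\to O$, the last map vanishes over $K$ and is therefore zero. Thus
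$L(U\bY_0)=L(\bY_0)$.

Apply Remark~\ref{iso} to these compatible walls. We get a system $y^0$ for $\End T_0$, and in the
same way a system $y^\infty$ for $\End T_\infty$. Set $t_0=1_{T_0}$ and $t_\infty=1_{T_\infty}$.

\smallskip\noindent
\emph{4. Generators.} A generic point of $\mathcal E$ is given by the roots $x_i$ of $\pi$ and the
values $\lambda_i$ on the corresponding idempotents. The coefficients of
$\pi(z)\sum_i\lambda_i/(z-x_i)$ are linear coordinates on all fibres of $\mathcal E$. Set
$$
\pi=\sum\pi_jz^j,\qquad
\nu=\sum\nu_jz^j=z\pi(z)\Bigl(\frac{t_0}{z}+\sum_i\frac{\lambda_i}{z-x_i}\Bigr),\qquad
\tau=\nu_m+t_\infty=\sum_i\lambda_i+t_0+t_\infty ,
$$
and
$$
R=\C[\mathcal E][y^0,y^\infty]
=\C[\pi_0^{\pm1},\pi_1,\dots,\pi_{m-1},\nu_1,\dots,\nu_{m-1},\tau,y^0,y^\infty].
$$
Carry out the reductions of $\End T_0$ and $\End T_\infty$ inside \eqref{prod}. They show that the
stable prime divisors of \eqref{prod} correspond to the prime divisors of $\Spec R$, apart from the
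exceptional divisors of these two algebras. It remains to check that the valuations of these
exceptional divisors and of the test divisors (a), (b) are monomial in the displayed generators.

For an exceptional divisor of $\End T_0$, and in case (a) at $0$, the valuation is monomial in $y^0$.
The coordinates on $\mathcal E$ and the $y^\infty$ take generic values, independently of $y^0$. Since
$t_0$ has no pole, passing to $\nu_j$ and $\tau$ preserves monomiality. The same applies at $\infty$.

In case (b), let $x_1$ be the moving point. Set $\bar\pi=\prod_{i\ge2}(z-x_i)$ and
$\rho=\bar\pi\sum_{i\ge2}\lambda_i/(z-x_i)$. At $s=0$ these are a generic monic polynomial of degree
$m-1$ and a generic polynomial of degree at most $m-2$. We have $\pi=(z-x_1)\bar\pi$.

At $0$, we change the uniformiser so that $x_1=cs$, with $c$ an additional generic parameter. By
Remark~\ref{iso}, the leading coefficients of $y^0$ and $\tau_0=\lambda_1+t_0$ are independent, and
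neither $\tau_0$ nor $t_0x_1$ has a pole. We have $\pi_0^\bullet=-c\bar\pi_0$ and
$\pi_j^\bullet=\bar\pi_{j-1}$ for $0<j<m$, and these determine $c$ and $\bar\pi$. Further,
$$
\nu=(\tau_0z-t_0x_1)\bar\pi+z(z-x_1)\rho .
$$
Fix $c$, $\bar\pi$, and the leading coefficients of $y^0,y^\infty$. Then the values of
$\nu_1,\dots,\nu_m$ at $s=0$ are obtained from $\tau_0,\rho_0,\dots,\rho_{m-2}$ by an invertible
triangular affine map. So the generators of $R$ are adapted.

At $\infty$, take $x_1=c/s$. Now the leading coefficients of $y^\infty$ and
$\tau_\infty=\lambda_1+t_\infty$ are independent, $\tau_\infty$ has no pole, and $\lambda_1$ has at
most a simple pole. The $\pi_j$ with $j<m$ have simple poles with residues $-c\bar\pi_j$. Further,
$$
\nu=z\lambda_1\bar\pi+(z-x_1)(z\rho+t_0\bar\pi).
$$
For $0<j<m$, the coefficient $\nu_j$ has a simple pole, and its residue is $-c\rho_{j-1}$ plus terms
not involving $\rho$ or $\tau_\infty$. Finally, $\tau=\tau_\infty+t_0+\sum_{i\ge2}\lambda_i$. Again the
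generators are adapted.

Lemma~\ref{crit} now applies, and Theorem~\ref{th-pos} is proved. \qed

\subsection{The remaining quivers}
Call $\Gamma$ \emph{good} if $\Sy(\gt q(\Gamma,\alpha))$ is a polynomial ring for all $\alpha$.

\begin{lm}\label{contr}
Contracting an arrow that is not a loop takes a good quiver to a good quiver.
\end{lm}
\begin{proof}
Lift a dimension vector of the contracted quiver by giving both ends of the arrow the same
dimension, which we may assume to be positive. Let $\gt q$ and $\bar{\gt q}$ be the two Lie algebras,
and let $\delta$ be the determinant of the arrow. On $\{\delta\ne0\}$, the arrow can be normalised to
the identity, and the stabiliser is $\bar{\gt q}$. Each character of the smaller group extends to the
larger one, uniquely up to powers of the weight of $\delta$. Hence, as in Lemma~\ref{open},
$\Sy(\gt q)[\delta^{-1}]\cong\Sy(\bar{\gt q})[\delta^{\pm1}]$. If $\Sy(\gt q)$ is free, then the
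positively graded ring $\Sy(\bar{\gt q})$ is finitely generated and regular, and so it is free.
\end{proof}

\begin{lm}\label{33}
No quiver of type $\tA_{3,3}$ is good.
\end{lm}
\begin{proof}
Start with the alternating orientation. Let $S_1,S_2,S_3$ be the projective modules of length three,
and let $T$ be their sum, so that $\End T=\C^3$. For $\{i,j,k\}=\{1,2,3\}$, there is an almost split
sequence $0\to E\to S_i{\oplus}S_j\to F\to0$ with $E$ simple projective, and $E{\oplus}F{\oplus}S_k$ is
a wall of $T$. For any other orientation of type $\tA_{3,3}$, reflection functors and a high power of
the inverse Auslander--Reiten translation take $T$ and its three walls to modules. Let $\alpha$ be
their dimension vector. Then $T$ has an open orbit, and the walls are generic points of three
boundary divisors.

By Lemma~\ref{open}, $\cK=\C(\lambda_1,\lambda_2,\lambda_3)$, and inverting the equations $\delta_e$ of
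all boundary divisors turns $\Sy(\gt q)$ into $\C[\delta^{\pm1}][\lambda]$. By \eqref{arcs}, a linear
form in $\lambda$ has no pole along the wall $E{\oplus}F{\oplus}S_k$ if and only if it lies in the plane
$\Pi_k=\langle\lambda_i+\lambda_j,\lambda_k\rangle$.

Assume that $\Sy(\gt q)$ is free. It is graded by the weight and by the degree in $\lambda$. Hence it
is generated by the $\delta_e$ and three irreducible elements $y_j\prod_e\delta_e^{-v_e(y_j)}$, where
$y_1,y_2,y_3$ is a basis of linear forms. Express $y\prod_e\delta_e^{-v_e(y)}$ in these generators, for
a linear form $y$. We find that $v_e(y_j)\ge v_e(y)$ whenever $y_j$ occurs in $y$. So the three planes
$\Pi_k$ are the three coordinate planes of this basis. But all of them contain
$\lambda_1+\lambda_2+\lambda_3$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a connected quiver. Then $\Sy(\gt q(\Gamma,\alpha))$ is a polynomial ring for all
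$\alpha$ if and only if $\Gamma$ is a Dynkin quiver or is of type $\tA_{p,p'}$ with $p'\le2$.
\end{thm}
\begin{proof}
The acyclic quivers of the list are good by Theorem~\ref{th-pos}. The oriented cycle $\tA_{p,0}$ is a
contraction of $\tA_{p,1}$, so it is good by Lemma~\ref{contr}. A cycle with $p'\ge3$ contracts to
$\tA_{3,3}$, so it is not good by Lemma~\ref{33}.

The ring $\C[V^*]^{\SL(\alpha)}$ is the part of $\Sy(\gt q)$ of degree zero in $\gt{gl}(\alpha)$. It is
therefore free whenever $\Sy(\gt q)$ is. By \cite{SW}, if $\Gamma$ is neither Dynkin nor Euclidean, this
ring is not even a complete intersection for some $\alpha$. In types $\widetilde D$ and $\widetilde E$ it
is a singular hypersurface when $\alpha$ is the minimal imaginary root \cite{SW}. This excludes all
other quivers.
\end{proof}

\begin{ex}\label{ex-FM}
Let $\gt p\subset\gt{sl}_n$ be a parabolic subalgebra with three diagonal blocks, and let
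$\tilde{\gt p}$ be its contraction in which the nilpotent radical is made Abelian. In \cite{FM},
$\Sy(\tilde{\gt p})$ is shown to be free for block sizes $(a,b,a)$ with $a\ne b$, and the case $a=b$ is
left open. We have $\tilde{\gt p}\oplus\C=\gt q(\tA_{2,1},\alpha)$, where $\alpha$ lists the block
sizes. By Theorem~\ref{main}, $\Sy(\tilde{\gt p})$ is free for arbitrary sizes of the three blocks.
\end{ex}

\end{document}
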